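# Sharp strong rates and a higher-order correction for the stochastic Burgers–Huxley equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Cao and Cao proved that a tamed exponential Euler scheme with $N$ modes and $M$ time steps approximates the stochastic Burgers–Huxley equation with strong error $O(N^{-1/2+\varepsilon}+M^{-1/4+\varepsilon})$, provided the reaction parameter satisfies $\nu>1/6$. For Hölder initial data we show that the final-time error of this scheme is of exact order $N^{-1/2}+M^{-3/4}$, for every $\nu\ge0$ and with no relation between $N$ and $M$. No method using the same noise samples has a better order. We then give an explicit correction with strong error $O(N^{-2+\varepsilon}+M^{-1+\varepsilon})$ in the supremum norm. It yields an algorithm that is asymptotically optimal, including the constant, among all algorithms using $n$ fixed linear functionals of the noise.

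## 1. Setting and results

### 1.1 The equation and the scheme

Write $\partial=\partial_x$ and consider
$$
\partial_tu=\partial^2u+\tfrac\mu2\partial(u^2)+f(u)+\dot W\quad\text{on }(0,T]\times(0,1),\qquad u(t,0)=u(t,1)=0, \tag{1.1}
$$
where $\dot W$ is space-time white noise. We assume throughout:

* $\mu\in\mathbb R$, and $f$ is a real polynomial with $f'\le c_*$ on $\mathbb R$ for some $c_*\ge0$.
* The initial value $u_0$ is independent of $W$ and vanishes at $0$ and $1$. For some $\beta\in[\frac12,1]$, we have $\mathbb E\|u_0\|_{C^\alpha}^p<\infty$ for all $\alpha<\beta$ and $p<\infty$.

The Burgers–Huxley equation has $\mu=1$ and $f(u)=\nu u(1-u)(u-\theta)$. Every $\nu\ge0$ is allowed, and $\nu=0$ is the stochastic Burgers equation.

Let $H=L^2(0,1)$, $\phi_k(x)=\sqrt2\sin k\pi x$ and $\lambda_k=k^2\pi^2$. A superscript $k$ denotes the coefficient of $\phi_k$. Let $P_N$ project onto $\phi_1,\dots,\phi_N$, and let $S(t)$ be the Dirichlet heat semigroup. Put
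$$
(\mathcal Ig)_t=\int_0^tS(t-s)g_s\,ds,\qquad O_t=\int_0^tS(t-s)\,dW_s,\qquad Y_t=S(t)u_0+O_t .
$$

Let $\tau=T/M$, $t_i=i\tau$ and $\kappa=\kappa(s)=\tau\lfloor s/\tau\rfloor$. Set
$$
\gamma_N=\frac1{2\pi^2N},\qquad f_\gamma=f+\tfrac\gamma2f''\quad\text{for }\gamma\in\{0,\gamma_N\}.
$$
The scheme is
$$
X=P_NY+V,\qquad V=\mathcal IG,\qquad
G_s=\frac{\frac\mu2P_N\partial(X_\kappa^2)}{1+\tau\|X_\kappa^2\|_H}+\frac{P_Nf_\gamma(X_\kappa)}{1+\tau\|P_Nf_\gamma(X_\kappa)\|_H}. \tag{1.2}
$$
For $\gamma=0$ this is the explicit scheme of [WCC], a tamed version of the accelerated exponential Euler method of [JK].

### 1.2 Best previous results

* Wang, Cao and Cao [WCC] prove strong error $N^{-1/2+\varepsilon}+M^{-1/4+\varepsilon}$ in $H$ for Burgers–Huxley with $\nu>1/6$.
* Cui and Sun [CS] prove the same orders in the supremum norm for the periodic Burgers equation, under the condition $\tau\lesssim N^{-4}$.
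* Lei and Su [LS] discretise the Cole–Hopf transform of the Burgers equation. For white noise they obtain spatial order almost $1/2$, and temporal order $1/2$ up to a logarithm.
* Djurdjevac, Gerencsér and Kremp [DGK2] prove temporal order $3/4-\varepsilon$ for the periodic Burgers equation, but only in probability.
* On the torus and without transport ($\mu=0$), [DGK1] proves strong temporal order $1-\varepsilon$. In the same setting, Anzeletti, Gerencsér and Kremp [AGK] obtain $N^{-3/2+\varepsilon}+M^{-1+\varepsilon}$ in a discrete $L^2$ norm by sampling the linear solution without spatial truncation.

### 1.3 New results

Define
$$
\tilde Y_s=P_NY_{\kappa(s)},\qquad \delta=Y-\tilde Y,\qquad Z=\mathcal I\delta,
$$
and the **corrected approximation**
$$
U_t=X_t+(1-P_N)Y_t+\mu X_t\,\partial Z_t . \tag{1.3}
$$
The last two terms are evaluated only at output times and do not enter the time stepping. Since
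$$
(\mathcal IY)_t=tS(t)u_0+\bar Z_t,\qquad \bar Z^k_t=\int_0^t(t-r)e^{-\lambda_k(t-r)}dW^k_r, \tag{1.4}
$$
evaluating $Z_t$ needs one extra Gaussian variable per mode, with explicit covariances.

Below, $p\in[2,\infty)$ and $\varepsilon>0$ are arbitrary. Constants do not depend on $N,M\ge1$.

**Theorem 1 (higher order).** If $\gamma=\gamma_N$, then
$$
\Big\|\sup_{t\le T}t^{(1-\beta)/2}\|u_t-U_t\|_\infty\Big\|_{L^p(\Omega)}\le C\big(N^{-2+\varepsilon}+M^{-1+\varepsilon}\big).
$$
If $\gamma=0$, the same holds with $N^{-1+\varepsilon}$ in place of $N^{-2+\varepsilon}$.

For Lipschitz initial data we can take $\beta=1$, and the weight disappears.

**Theorem 2 (exact order of the uncorrected scheme).** Let $\gamma\in\{0,\gamma_N\}$.

(a) $\big\|\sup_{t\le T}\|u_t-X_t\|_\infty\big\|_{L^p(\Omega)}\le C(N^{-1/2+\varepsilon}+M^{-3/4+\varepsilon})$.

(b) $\|u_T-X_T\|_{L^p(\Omega;H)}\le C(N^{-1/2}+M^{-3/4})$.

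(c) There is $c>0$ such that every $P_NH$-valued random variable $\Phi$ satisfies $\|u_T-\Phi\|_{L^2(\Omega;H)}\ge cN^{-1/2}$. If $\mu\ne0$, then every $H$-valued $\Phi$ measurable with respect to
$$\mathcal G_M=\sigma(u_0,\,O^k_{t_i},\,W^k_{t_i}:k\ge1,\ i\le M)$$
satisfies $\|u_T-\Phi\|_{L^2(\Omega;H)}\ge cM^{-3/4}$.

In particular, $\|u_T-X_T\|_{L^p(\Omega;H)}\asymp N^{-1/2}+M^{-3/4}$ when $\mu\neq0$.

**Theorem 3 (minimal errors).** Let
$$
E_n=\inf\big\|u_T-\Phi\big(u_0,W(g_1),\dots,W(g_n)\big)\big\|_{L^2(\Omega;H)},
$$
where $W(g)$ is the Wiener integral. The infimum is over deterministic $g_i\in L^2((0,T)\times(0,1))$ and measurable $\Phi$. Then
$$
\lim_{n\to\infty}\sqrt n\,E_n=\frac1{\pi\sqrt2}.
$$
A finite truncation of $U_T$ attains this limit.

For comparison, the bound of [WCC] gives $n^{-1/6+\varepsilon}$ with $n=NM$ functionals.

**Scope.** Our Hölder assumption on $u_0$ is stronger than the Sobolev and $L^\infty$ assumptions of [WCC]. With $\beta=\frac12$ it is the regularity of the solution itself, and it covers deterministic data in $H_0^1$. The papers [DGK1, DGK2, AGK] also allow non-polynomial nonlinearities, which we do not treat. Periodic boundary conditions are discussed at the end.

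**Method.** We show that $u-X$ equals $(1-P_N)Y+\mu u\,\partial Z$ up to a remainder of almost second order in the parabolic mesh size. This expansion is in the spirit of paracontrolled calculus [GIP]. The term $\frac12\gamma_Nf''$ is a Wick-type correction for the variance of the omitted modes. To avoid exponential moments we use a variant of the $L^1$ stability argument of [CS].

## 2. Notation and standard facts

Put $h=\max(N^{-1},M^{-1/2})$, $q=\max(2,\deg f)$ and $\mathcal L=\partial_t-\partial^2$. Then $\tau\le Th^2$.

For a random quantity $A$ and a deterministic $a>0$, write $A\prec a$ if
$$
\|A\|_{L^p(\Omega)}\le C_{p,\varepsilon}h^{-\varepsilon}a\quad\text{for all }p<\infty,\ \varepsilon>0,
$$
uniformly in $N$, $M$ and any free space-time variables. This relation is preserved by sums and products. If $A\prec h^{2-2\eta}$ for every small $\eta>0$, then $A\prec h^2$.

We identify functions on $(0,1)$ with their odd extensions to $\mathbb T=\mathbb R/2\mathbb Z$. Then $S(t)$ is convolution with the periodic heat kernel $\Gamma_t$. For real $a$, let $P_a$ project onto the functions $e^{ik\pi x}$ with $|k|\le a$. Products and derivatives are taken on $\mathbb T$.

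Let $g^o$ be the odd extension of $g|_{(0,1)}$, and let $\sigma=1^o$. Thus $g^o=g$ for odd $g$, and $g^o=\sigma g$ for even $g$. Set
$$
F_\gamma(g)=\tfrac\mu2\partial(g^2)+f_\gamma(g)^o,\qquad F=F_0 .
$$
The mild solution of (1.1) is $u=Y+v$, where $v=\mathcal IF(u)$. For odd $g,\tilde g$,
$$
F_\gamma(g)-F_\gamma(\tilde g)=\partial\big(b(g-\tilde g)\big)+c(g-\tilde g), \tag{2.1}
$$
where
$$
b=\tfrac\mu2(g+\tilde g),\qquad c=\int_0^1f_\gamma'\big(\sigma(\tilde g+r(g-\tilde g))\big)\,dr .
$$

Let $\|\cdot\|_\alpha$ be the norm of $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\mathbb T)$, and let $\|\cdot\|_\infty$ be the supremum norm. Write $[g]_\alpha=\sup_t\|g_t\|_\alpha$ and $[g]_\infty=\sup_t\|g_t\|_\infty$.

Odd continuous functions vanish at the integers, so $\|\sigma g\|_\alpha\lesssim\|g\|_\alpha$ for odd $g$ and $0<\alpha<1$. For such $\alpha$, the norms $\|b\|_\alpha,\|c\|_\alpha$ in (2.1) are therefore bounded by a polynomial in $\|g\|_\alpha+\|\tilde g\|_\alpha$.

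We use interpolation, the embeddings $\mathcal C^\varepsilon\subset L^\infty\subset\mathcal C^0$, and the following facts. For (A) and (B) see [BCD, Chapter 2] and [GIP].

**(A)** For $\alpha'\ge\alpha$, $\|S(t)g\|_{\alpha'}\lesssim t^{-(\alpha'-\alpha)/2}\|g\|_\alpha$. If also $\alpha'\le\alpha+2$, then $\|(S(t)-1)g\|_\alpha\lesssim t^{(\alpha'-\alpha)/2}\|g\|_{\alpha'}$. Moreover $[\mathcal Ig]_{\alpha'}\lesssim[g]_\alpha$ for $\alpha'<\alpha+2$.

**(B)** If $0\ne\alpha\le\alpha'$ and $\alpha+\alpha'>0$, then $\|g\tilde g\|_\alpha\lesssim\|g\|_\alpha\|\tilde g\|_{\alpha'}$.

**(C)** If $0\le r<\alpha'-\alpha$ and $a\ge\frac12$, then $\|(1-P_a)g\|_\alpha\lesssim a^{-r}\|g\|_{\alpha'}$. This follows from the Lebesgue constant bound $\|P_a\|_{L^\infty\to L^\infty}\lesssim\log(2+a)$.

**(D)** If $g$ is bounded and $-1<\alpha<0$, then $\|\sigma g\|_\alpha\lesssim\|g\|_\alpha$. Indeed, taking primitives shows that $\|g\|_\alpha\asymp\sup_J|J|^{-1-\alpha}|\int_Jg|$, where $J$ ranges over arcs. Now split each arc at the integers.

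We also use the usual heat kernel bounds. For $0<r\le T$ and $a\in\{0,\frac12\}$,
$$
\|\Gamma_r\|_\infty\lesssim r^{-1/2},\qquad \||y|^a\partial\Gamma_r\|_{L^1}\lesssim r^{(a-1)/2},\qquad \||y|^a\partial\Gamma_r\|_{L^2}\lesssim r^{a/2-3/4}. \tag{2.2}
$$
With $\Gamma_r=0$ for $r\le0$,
$$
\|\Gamma_{t-\cdot}(x-\cdot)-\Gamma_{t'-\cdot}(x'-\cdot)\|_{L^2([0,T]\times\mathbb T)}\lesssim|t-t'|^{1/4}+|x-x'|^{1/2}. \tag{2.3}
$$

For $\alpha<\frac12$, the $\alpha$-Hölder norms of $O$ and $S(\cdot)u_0$ in the metric $|t-s|^{1/2}+|x-y|$ have all moments. Write
$$
\delta=\xi+\delta^0,\qquad \xi=O-\tilde O,\qquad\tilde O_s=P_NO_\kappa,\qquad\delta^0_s=S(s)u_0-P_NS(\kappa)u_0 .
$$
Then
$$
[\xi]_\infty+[\delta^0]_\infty\prec h^{1/2},\qquad \sup_s\,(s+h^2)^{3/4}\|\delta^0_s\|_\infty\prec h^2. \tag{2.4}
$$
The first bound follows from Hölder continuity and (C). It implies the second for $s\le2Th^2$. For larger $s$ we have $\kappa\ge s/2$, and (A) and (C) give
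$$
\|\delta_s^0\|_\infty\lesssim h^2\|S(\kappa)u_0\|_{2+\varepsilon}\lesssim h^{2-2\varepsilon}s^{-3/4}\|u_0\|_{1/2-\varepsilon}.
$$

## 3. A priori bounds and stability

**Lemma 4.** Equation (1.1) has a unique continuous mild solution, and $[v]_\alpha$ has all moments for every $\alpha<\frac32$.

*Proof.* Local existence and uniqueness follow by contraction in the supremum norm, so it suffices to prove an a priori bound.

Let $K$ be the $\frac15$-Hölder norm of $Y$ in $(t,x)$. Extend $Y$ constantly in time outside $[0,T]$. Mollify it with a kernel even in $x$, at a scale equal to a small multiple of $(1+K)^{-5}$. This gives an odd smooth $Y^\flat$ such that $y=Y-Y^\flat$ satisfies $|y|\le1$, while $[Y^\flat]_\infty+[\mathcal LY^\flat]_\infty$ is bounded by a polynomial in $K$.

The function $z=u-y=v+Y^\flat$ is bounded and belongs to $L^2_tH^1_0\cap H^1_tH^{-1}$. It solves $\mathcal Lz=F(z+y)+\mathcal LY^\flat$. Test this equation on $(0,1)$ with $z^{2q-1}$. Since $\int z^{2q}\partial z=0$, the transport term equals
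$$
-\tfrac\mu2(2q-1)\int z^{2q-2}\,\partial z\,(2zy+y^2)\le(2q-1)\int z^{2q-2}|\partial z|^2+C\int(1+z^{2q}).
$$
Also $zf(z+y)\le zf(y)+c_*z^2$. Hence
$$
\frac d{dt}\int z^{2q}\le C\Big(1+\int z^{2q}+[\mathcal LY^\flat]_\infty^{2q}\Big).
$$
Thus $\sup_t\|u_t\|_{L^{2q}}$ is bounded by a polynomial in $K$. By (2.2), so is $[v]_\infty$.

Now (A) gives all moments of $[v]_{1/2}$, and hence of $[u]_\alpha$ and $[F(u)]_{\alpha-1}$ for $\alpha<\frac12$. Apply (A) once more. ∎

For the scheme, a crude bound will suffice.

**Lemma 5.** For every $p<\infty$, $\|[X]_\infty\|_{L^p(\Omega)}\lesssim h^{-(4q+1)}$.

*Proof.* Taming and (2.2) give $\|S(r)G_s\|_\infty\lesssim r^{-3/4}\tau^{-1}$. Therefore
$$
\|[X]_\infty\|_{L^p(\Omega)}\lesssim M. \tag{3.1}
$$
Put $\Lambda=M^{1/(4q+1)}$. If $N>\Lambda$, then $h^{-1}\ge\Lambda$, and (3.1) proves the claim.

Suppose $N\le\Lambda$, so that $h=1/N$. Let $T_\Lambda=T\wedge\inf\{t:\|X_t\|_H\ge\Lambda\}$. For $s<T_\Lambda$ we have $\|X_\kappa\|_\infty\lesssim\Lambda^{3/2}$, so $\|G_s\|_H+\|\partial^2X_s\|_H\lesssim\Lambda^{2q}$. Since $dX=(\partial^2X+G)\,dt+P_NdW$,
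$$
\big\|1_{\{s<T_\Lambda\}}\langle X_s-X_\kappa,G_s\rangle\big\|_{L^p(\Omega)}\lesssim\big(\tau\Lambda^{2q}+(N\tau)^{1/2}\big)\Lambda^{2q}\lesssim1 .
$$

The polynomial $f$ is affine, or has odd degree and negative leading coefficient. Hence $xf_\gamma(x)\le C(1+x^2)$ uniformly in $\gamma\in[0,1]$. Together with $\langle g,\partial(g^2)\rangle=0$, this gives $\langle X_\kappa,G_s\rangle\le C(1+\|X_\kappa\|_H^2)$.

Itô's formula gives
$$
\|X_t\|_H^2\le\|u_0\|_H^2+Nt+2\int_0^t\langle X_s,G_s\rangle\,ds+2\int_0^t\langle X_s,dW_s\rangle .
$$
By the Burkholder–Davis–Gundy and Gronwall inequalities, $\|\sup_{t\le T_\Lambda}\|X_t\|_H\|_{L^p(\Omega)}\lesssim N^{1/2}$ for every $p$. Thus $\mathbb P(T_\Lambda<T)\lesssim\Lambda^{-p/2}$ for every $p$.

By (3.1) and Hölder's inequality, the event $\{T_\Lambda<T\}$ contributes $O(1)$ to $\|[X]_\infty\|_{L^p(\Omega)}$. Its complement contributes $O(N)$, because $\|X_t\|_\infty\lesssim N^{1/2}\|X_t\|_H$. ∎

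The next lemma is a variant of the polynomial flux stability lemma of [CS], with a reaction term and in the supremum norm.

**Lemma 6.** Let $T'\le T$, and let $b,c,\rho,y$ be continuous on $[0,T']\times\mathbb T$. Suppose that $|b|,|c|\le\Lambda$ with $\Lambda\ge1$, that $c\le c_*$, and that
$$y=\mathcal I\big(\partial(by)+cy\big)+\rho .$$
Then $[y]_\infty\le C(T,c_*)\Lambda^4[\rho]_\infty$.

*Proof.* Take $a>[\rho]_\infty$, and put $z=y-\rho$ and $\Psi(z)=(z^2+a^2)^{1/2}$. Then $z\in L^2_tH^1\cap H^1_tH^{-1}$ and $z_0=0$. We have
$$\Psi''(z)y^2\le2a,\qquad 0\le z\Psi'(z)\le\Psi(z),\qquad |\Psi'|\le1.$$
Consequently
$$
\begin{aligned}
\frac d{dt}\int_{\mathbb T}\Psi(z)&=-\int\Psi''(z)\big(|\partial z|^2+by\,\partial z\big)+\int\Psi'(z)\,c\,(z+\rho)\\
&\le\Lambda^2a+2\Lambda a+c_*\int\Psi(z).
\end{aligned}
$$
Gronwall's inequality gives $\sup_t\|y_t\|_{L^1}\lesssim\Lambda^2a$. By (2.2),
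$$
[y]_\infty\le a+C\Lambda\sup_t\|y_t\|_{L^2}\le a+C\Lambda\big(\Lambda^2a\,[y]_\infty\big)^{1/2}.
$$
Apply Young's inequality and let $a\downarrow[\rho]_\infty$. ∎

## 4. Gaussian estimates

### 4.1 Covariances

Put $\vartheta_k(s)=\mathbb E(O^k_s)^2=\int_0^se^{-2\lambda_kr}dr$. The function
$$
s\mapsto\mathbb E\,O^k_tO^k_s=\frac{e^{-\lambda_k|t-s|}-e^{-\lambda_k(t+s)}}{2\lambda_k}
$$
is $1$-Lipschitz and bounded by $1/(2\lambda_k)$. Treating $k\le N$ and $k>N$ separately, we obtain
$$
|\mathbb E\,O_t^k\xi_s^k|\lesssim\min(h^2,k^{-2})\qquad(s,t\le T). \tag{4.1}
$$
Define deterministic functions of $(s,y)$ by
$$
a=\mathbb E[O\xi],\qquad\tilde a=\mathbb E[\tilde O\xi],\qquad m=a+\tilde a=\mathbb E[O^2]-\mathbb E[\tilde O^2]=\sum_km_k(s)\phi_k(y)^2 .
$$
By (4.1),
$$
|a|+|\tilde a|\lesssim h,\qquad\mathbb E[\xi^2]=a-\tilde a\lesssim h,\qquad|m_k|\lesssim\min(h^2,k^{-2}). \tag{4.2}
$$

We also claim that
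$$
\big[\mathcal I|m-\gamma_N|\big]_\infty\prec h^2. \tag{4.3}
$$
For the low modes,
$$\sum_{k\le N}m_k(s)\le\int_\kappa^s\sum_ke^{-2\lambda_kr}dr\lesssim\tau s^{-1/2}.$$
For $k>N$ we have $m_k(s)=(1-e^{-2\lambda_ks})/(2\lambda_k)$. Moreover $\phi_k(y)^2=1-\cos2k\pi y$ and $\sum_{k>N}(2\lambda_k)^{-1}=\gamma_N+O(N^{-2})$. Hence
$$
|m(s,y)-\gamma_N|\lesssim h^2s^{-1/2}+\Big|\sum_{k>N}k^{-2}\cos2k\pi y\Big| .
$$
By Abel summation, the last term is $O(\min(N^{-1},N^{-2}|\sin\pi y|^{-1}))$. Its $L^1$ norm is therefore $O(N^{-2}\log 2N)$. Now (4.3) follows from $\|\Gamma_r\|_\infty\lesssim r^{-1/2}$.

### 4.2 Domination by white noise

For $\zeta=(s,y)\in[0,T]\times\mathbb T$, write $\xi(\zeta)=W(g_\zeta)$. Suppose that $A=\Pi(W(g_1),\dots,W(g_l))$, where $\Pi$ is a polynomial whose coefficients may depend on $u_0$. Define the Wick product
$$
A\diamond\xi(\zeta)=A\,\xi(\zeta)-\sum_i(\partial_i\Pi)\big(W(g_1),\dots,W(g_l)\big)\,\mathbb E[W(g_i)\xi(\zeta)].
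$$

**Lemma 7.** Let $A(\zeta)$ be a measurable family of such polynomials, of degree at most $q$. For $p\ge2$,
$$
\Big\|\int A(\zeta)\diamond\xi(\zeta)\,d\zeta\Big\|_{L^p(\Omega)}\lesssim h^2\,\big\|\|A\|_{L^2([0,T]\times\mathbb T)}\big\|_{L^p(\Omega)} .
$$

*Proof.* We first consider deterministic integrands, one mode at a time. Let $\psi\in L^2(0,T)$. The Itô isometry and Young's convolution inequality give
$$
\Big\|\int\psi(s)O^k_s\,ds\Big\|_{L^2(\Omega)}\le\lambda_k^{-1}\|\psi\|_{L^2}. \tag{4.4}
$$
For $k>N$ we have $\xi^k=O^k$ and $\lambda_k^{-1}\le h^2$. For $k\le N$,
$$
\int\psi(s)\xi^k_s\,ds=\int\Psi(r)\,dO^k_r,\qquad\Psi(r)=\int_r^{\kappa(r)+\tau}\psi(s)\,ds,\qquad\|\Psi\|_{L^2}\le\tau\|\psi\|_{L^2}.
$$
Since $dO^k=-\lambda_kO^kdr+dW^k$, (4.4) bounds the $L^2(\Omega)$ norm of this integral by $2\tau\|\psi\|_{L^2}$. Summing over the independent modes gives
$$
\Big\|\int\psi(\zeta)g_\zeta\,d\zeta\Big\|_{L^2}\lesssim h^2\|\psi\|_{L^2}\qquad\text{for }\psi\in L^2([0,T]\times\mathbb T). \tag{4.5}
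$$

Now condition on $u_0$. We use three standard facts [Nu, Sections 1.3–1.4]:

* $A\diamond W(g)$ is the Skorokhod integral of $Ag$.
* If $B$ has chaos order at most $q$, the second moment of its Skorokhod integral is at most $(q+1)\mathbb E\|B\|_{L^2}^2$.
* The $L^p(\Omega)$ and $L^2(\Omega)$ norms are equivalent on chaoses of bounded order.

Apply these to $B=\int A(\zeta)g_\zeta\,d\zeta$, which satisfies $\|B\|_{L^2}\lesssim h^2\|A\|_{L^2}$ pathwise by (4.5). Conditional Jensen's inequality and averaging over $u_0$ finish the proof. ∎

### 4.3 Quadrature errors

For $1\le j\le q$, with the superscripts $j$ and $j-2$ denoting powers, put
$$
D_j=\Big(Y^j-\tilde Y^j-\tbinom j2m\,\tilde Y^{j-2}\Big)^o,\qquad Z_j=\mathcal ID_j .
$$
The last term of $D_j$ is absent for $j=1$, so $Z_1=Z$.

**Lemma 8.** For $0<\eta\le\frac14$, $[Z_j]_{1/2+\eta}\prec h^{2-2\eta}$. In particular $[Z_j]_\infty\prec h^2$.

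*Proof.* Let $\Pi(x,\tilde x)=(x^j-\tilde x^j)/(x-\tilde x)$. Both partial derivatives of $\Pi$ equal $\binom j2\tilde x^{j-2}$ on the diagonal. Hence there are polynomials $\Pi_1,\Pi_2$ with
$$\partial_i\Pi=\tbinom j2\tilde x^{j-2}+(x-\tilde x)\Pi_i .$$
Put $A_0=\Pi(Y,\tilde Y)$ and $A_1=a\,\Pi_1(Y,\tilde Y)+\tilde a\,\Pi_2(Y,\tilde Y)$. By the definition of $\diamond$,
$$
\begin{aligned}
Y^j-\tilde Y^j=A_0\delta&=A_0\delta^0+A_0\diamond\xi+\tbinom j2m\tilde Y^{j-2}+A_1\delta,\\
A_1\delta&=A_1\delta^0+A_1\diamond\xi+A_2 .
\end{aligned}
$$
Here $A_2$ is a sum of polynomials in $(Y,\tilde Y)$, each multiplied by $a^2$, $a\tilde a$ or $\tilde a^2$. With $A=A_0+A_1$, (4.2) gives
$$
D_j=\sigma^{j+1}\big(A\diamond\xi+A\delta^0+A_2\big),\qquad[A]_\infty\prec1,\qquad[A_2]_\infty\prec h^2 .
$$

The last two terms contribute $\prec h^2$ to $[Z_j]_{1/2}$. This follows from (A), (2.4) and $\int_0^t(t-s)^{-1/4}s^{-3/4}ds\lesssim1$.

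Let $J=\mathcal I(\sigma^{j+1}A\diamond\xi)$. Then $J_0=0$, and Lemma 7 with (2.3) gives
$$
|J_t(x)-J_{t'}(x')|\prec h^2\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
$$
Kolmogorov's criterion now yields $[Z_j]_\alpha\prec h^2$ for every $\alpha<\frac12$. Also $[Z_j]_{3/2}\lesssim[D_j]_\infty\prec1$. Interpolate between these bounds and let $\alpha\uparrow\frac12$. ∎

**Lemma 9.** Let $Q=\frac12\partial\mathcal I(Y^2-\tilde Y^2)-Y\partial Z$. Then
$$
[\partial Z]_\infty\prec h^{3/2},\qquad[Q]_\infty\prec h^2,\qquad\sup_x\|\partial Z_T(x)\|_{L^p(\Omega)}\lesssim h^{3/2}.
$$

*Proof.* Fix $(t,x)$ and write $r=t-s$. We split the time integrals into $r\le h^2$ and $r>h^2$.

*Pointwise bound for $\partial Z$.* Use (4.2) on the first region and Lemma 7 on the second. This gives
$$
\|\partial(\mathcal I\xi)_t(x)\|_{L^p(\Omega)}\lesssim h^{1/2}\int_0^{h^2}r^{-1/2}dr+h^2\Big(\int_{h^2}^\infty r^{-3/2}dr\Big)^{1/2}\lesssim h^{3/2}.
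$$
By (2.4),
$$|\partial(\mathcal I\delta^0)_t(x)|\prec h^2\int_0^t(t-s)^{-1/2}(s+h^2)^{-3/4}ds .$$
The right side is $O(h^{3/2})$ for all $t$, and $O(h^2)$ for $t=T$. This proves the third assertion and the pointwise form of the first.

*Pointwise bound for $Q$.* We have
$$
Q_t(x)=\int_0^t\!\!\int_{\mathbb T}\partial\Gamma_r(x-y)A(s,y)\delta_s(y)\,dy\,ds,\qquad A(s,y)=\tfrac12(Y+\tilde Y)_s(y)-Y_t(x).
$$
Hölder continuity of $Y$ and (2.4) give $|A|\le K(h+r^{1/2}+|x-y|)^{1/2}$ with $K\prec1$. By (2.2) and (2.4), the region $r\le h^2$ contributes $\prec h\cdot h^{1/2}\cdot h^{1/2}=h^2$.

On $r>h^2$, write
$$
A\delta=A\delta^0+A\diamond\xi+\sum_k\Big(\tfrac12m_k(s)\phi_k(y)^2-\phi_k(x)\phi_k(y)\,\mathbb E\,O_t^k\xi_s^k\Big).
$$
The first term contributes $\prec h^2\int_0^t(t-s)^{-1/4}s^{-3/4}ds\lesssim h^2$. By Lemma 7 and (2.2), the second contributes $\prec h^2(\int_{h^2<r<T}r^{-1}dr)^{1/2}\prec h^2$.

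For the third, the convolutions of $\partial\Gamma_r$ with $\phi_k$ and with $\phi_k^2$ are $O(ke^{-\lambda_kr})$. By (4.1) and (4.2), its contribution is at most
$$
C\sum_kk^{-1}\min(h^2,k^{-2})\lesssim h^2\log(2/h).
$$
Thus $|Q_t(x)|\prec h^2$.

*Suprema.* The operator $\partial\mathcal I$ maps bounded functions boundedly to functions that are $\frac15$-Hölder in $(t,x)$. So the $\frac15$-Hölder norms of $\partial Z$ and $Q$ are $\prec1$. Take a net of mesh $h^{10}$ with $O(h^{-20})$ points. Replacing a point by its nearest net point costs $\prec h^2$. Taking the maximum over the net costs a factor $O(h^{-20/p})$ in $L^p(\Omega)$, and $p$ is arbitrary. ∎

## 5. Proof of Theorem 1

Put
$$
w=Y+V,\qquad\tilde w=\tilde Y+V,\qquad e=u-w=v-V,\qquad\mathcal E=h^2+|\gamma-\gamma_N|,
$$
and let $T_*=T\wedge\inf\{t:\|e_t\|_\infty\ge1\}$. In Steps 1–4, all time suprema are over $[0,T_*]$, and $\eta\in(0,\frac14]$ is arbitrary. We write $g\simeq\tilde g$ if $[g-\tilde g]_\infty\prec\mathcal E$.

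### Step 1. Regularity of the scheme

Lemma 4 and the definition of $T_*$ give $[X]_\infty\prec1$. By (C), $[G]_{-5/4}\prec1$, so $[V]_{1/2}\prec1$ by (A). Using (A)–(C) once more, we obtain for every $\alpha<\frac12$
$$
[X]_\alpha+[w]_\alpha+[\tilde w]_\alpha+[F_\gamma(X_\kappa)]_{\alpha-1}+[G]_{\alpha-1}+[V]_{\alpha+1}\prec1. \tag{5.1}
$$
Since $V_s-V_\kappa=(S(s-\kappa)-1)V_\kappa+\int_\kappa^sS(s-r)G_r\,dr$, (A) gives
$$
[V-V_\kappa]_{-1/2+\eta}\lesssim\tau^{1-\eta}\big([V]_{3/2-\eta}+[G]_{-1/2-\eta}\big)\prec h^{2-2\eta}. \tag{5.2}
$$

We will use the following consequence of (A) and (B) twice. Suppose that $[b]_\alpha+[c]_\alpha\prec1$ for all $\alpha<\frac12$, and that $[g]_{-1/2+\eta}\prec h^{2-2\eta}$ for all $\eta$. Then
$$
\mathcal I\big(\partial(bg)+cg\big)\simeq0. \tag{5.3}
$$

### Step 2. The residual

Let $\Theta=(1-P_N)\mathcal IF_\gamma(X_\kappa)$. We claim that
$$
\mathcal IF(w)-V\simeq\ell,\qquad\text{where }\ell=\mu w\,\partial Z+\Theta. \tag{5.4}
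$$

The taming factors differ from $1$ by $\prec\tau$, so $V\simeq\mathcal IF_\gamma(X_\kappa)-\Theta$. Next, $\tilde w-X_\kappa=V-V_\kappa$. Thus (2.1), (5.2) and (5.3) give $\mathcal IF_\gamma(X_\kappa)\simeq\mathcal IF_\gamma(\tilde w)$. It remains to prove
$$\mathcal I\big(F(w)-F_\gamma(\tilde w)\big)\simeq\mu w\,\partial Z .$$

By (B), (5.1) and Lemma 8,
$$
[GZ_j]_{-3/4}+[\partial V\partial Z_j]_{-3/4}\lesssim\big([G]_{-1/2-\eta/2}+[V]_{3/2-\eta/2}\big)[Z_j]_{1/2+\eta}\prec h^{2-2\eta}. \tag{5.5}
$$
The product rules below are legitimate: $V$ is a trigonometric polynomial that is Lipschitz in time, and $Z_j\in H^1_tL^2\cap L^2_tH^2$ because $D_j$ is bounded.

*Transport term.* We have $\frac12(w^2-\tilde w^2)=\frac12(Y^2-\tilde Y^2)+V\delta$. The identity $\mathcal L(VZ)=V\delta+GZ-2\,\partial V\partial Z$ gives
$$
\partial\mathcal I(V\delta)=V\partial Z+Z\partial V-\partial\mathcal I(GZ-2\,\partial V\partial Z)\simeq V\partial Z,
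$$
by Lemma 8 and (5.5). Together with Lemma 9, this yields
$$
\tfrac12\partial\mathcal I(w^2-\tilde w^2)\simeq Y\partial Z+V\partial Z=w\,\partial Z .
$$

*Reaction term.* Let $\varphi_j=f^{(j)}/j!$. Expanding $f$ and $f''$ about $V$ gives, on $(0,1)$,
$$
f(w)-f_\gamma(\tilde w)=\sum_{j=1}^q\varphi_j(V)D_j+\tfrac12(m-\gamma)f''(\tilde w).
$$
By (4.3), $\mathcal I$ applied to the odd extension of the last term is $\simeq0$. For the other terms, on $(0,1)$,
$$
\mathcal L\big(\varphi_j(V)Z_j\big)=\varphi_j(V)D_j+\Xi_j,\qquad
\Xi_j=\varphi_j'(V)\big(GZ_j-2\,\partial V\partial Z_j\big)-\varphi_j''(V)(\partial V)^2Z_j .
$$
The function $\varphi_j(V)Z_j$ vanishes at $x=0$, at $x=1$ and at $t=0$. Therefore
$$
\mathcal I\big((\varphi_j(V)D_j)^o\big)=(\varphi_j(V)Z_j)^o-\mathcal I(\Xi_j^o).
$$
Each monomial of $\Xi_j$ is odd or even on $\mathbb T$, so its odd extension is either itself or $\sigma$ times itself. By (5.5), Lemma 8, (B) and (D), we get $[\Xi_j^o]_{-3/4}\prec h^2$. Both terms on the right are thus $\simeq0$. This proves (5.4).

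### Step 3. Stability

By (5.1), (A)–(C) and Lemmas 8 and 9,
$$
[\ell]_{-1/2+\eta}\prec h^{2-2\eta},\qquad[\ell]_\infty\prec h^{3/2}.
$$
Write $F(u)-F(w)=\partial(be)+ce$ as in (2.1). Then $c\le c_*$, and $[b]_\alpha+[c]_\alpha\prec1$ for $\alpha<\frac12$. Since $e=\mathcal I(F(u)-F(w))+\mathcal IF(w)-V$, the function $y=e-\ell$ solves
$$
y=\mathcal I\big(\partial(by)+cy\big)+\rho,\qquad\rho=\big(\mathcal IF(w)-V-\ell\big)+\mathcal I\big(\partial(b\ell)+c\ell\big).
$$
By (5.3) and (5.4), $\rho\simeq0$. The constant in Lemma 6 is polynomial in $[b]_\infty+[c]_\infty$, so
$$
[e-\ell]_\infty\prec\mathcal E,\qquad[e]_\infty\prec h^{3/2}+\mathcal E . \tag{5.6}
$$

### Step 4. The projection error

We show that
$$
\sup_{t\le T_*}t^{(1-\beta)/2}\|\Theta_t\|_\infty\prec h^2. \tag{5.7}
$$
The reaction part of $\Theta$ is $\prec h^2$ by (A) and (C).

For the transport part, put $P^+=P_N-P_{N/2}$ and $\psi=X_\kappa+P_{N/2}X_\kappa$. The function $(P_{N/2}X_\kappa)^2$ has frequencies at most $N$, so
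$$
(1-P_N)(X_\kappa^2)=(1-P_N)\big(\psi\,(P^+V_\kappa+P^+S(\kappa)u_0+P^+O_\kappa)\big).
$$
Here $[\psi]_\alpha\prec1$ for $\alpha<\frac12$, and $[P^+V_\kappa]_\infty\prec h^{3/2}$. Moreover
$$\sup_ss^{(1-\beta)/2}\|P^+S(\kappa)u_0\|_\infty\prec h .$$
For $s\le2Th^2$ this follows directly from (C). For larger $s$, combine (C) with $\|S(\kappa)u_0\|_{1-\varepsilon}\lesssim s^{-(1-\beta)/2}\|u_0\|_{\beta-\varepsilon}$.

For the term containing $O$, write $\psi=\sum_j\psi_j$, where $\psi_j=(P_{2^j}-P_{2^{j-1}})\psi$ and $1\le2^j<2N$. By (C),
$$[\psi_j]_\infty\lesssim2^{-j(1/2-2\varepsilon)}[\psi]_{1/2-\varepsilon}.$$
Modes of $O$ with frequency at most $N-2^j$ do not contribute to $(1-P_N)(\psi_jP^+O_\kappa)$. We may therefore replace $P^+O$ there by
$$B_j=(P_N-P_{\max(N-2^j,\,N/2)})O .$$
This Gaussian field has at most $2^j$ modes, all of frequency comparable to $N$. It vanishes at $t=0$, and
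$$
\mathbb E|B_j(t,x)-B_j(t',x')|^2\lesssim2^jN^{-2}\min\big(1,N^2(|t-t'|+|x-x'|)\big).
$$
Kolmogorov's criterion gives $\|[B_j]_\infty\|_{L^p(\Omega)}\lesssim2^{j/2}N^{-1+\varepsilon}$. Hence $\sum_j[\psi_j]_\infty[B_j]_\infty\prec h$.

We have shown that $(1-P_N)(X^2_{\kappa(s)})=(1-P_N)g_s$, where $\|g_s\|_\infty\le Ks^{-(1-\beta)/2}$ and $K\prec h$. By (A) and (C),
$$
\|(1-P_N)\partial S(r)g\|_\infty\lesssim N^{-1+2\varepsilon}r^{-1+\varepsilon/2}\|g\|_\infty .
$$
Integrating in time proves (5.7).

### Step 5. Removing the stopping time

We have
$$
u-U=(e-\ell)+\Theta+\mu\big((1-P_N)Y\big)\partial Z .
$$
The last term is $\prec h^{1/2}h^{3/2}$ in the supremum norm. By (5.6) and (5.7), the weighted error in Theorem 1, restricted to the event $\{T_*=T\}$, is $\prec\mathcal E$.

If $T_*<T$, then $\|e_{T_*}\|_\infty=1$. But $\mathcal E\le2h$, so (5.6) gives $\|e_{T_*}\|_\infty\prec h$. Markov's inequality yields $\mathbb P(T_*<T)\le C_rh^r$ for every $r$.

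By Lemmas 4, 5 and 9, the suprema of $u$, $U$ and $e$ over $[0,T]\times\mathbb T$ are $\prec h^{-(4q+1)}$. By Hölder's inequality, the event $\{T_*<T\}$ therefore contributes $O(h^r)$ for every $r$. On the whole probability space we obtain
$$
\sup_{t\le T}t^{(1-\beta)/2}\|u_t-U_t\|_\infty\prec\mathcal E,\qquad\sup_{t\le T}\|e_t\|_\infty\prec h^{3/2}+\mathcal E. \tag{5.8}
$$
Finally, $\mathcal E=h^2$ if $\gamma=\gamma_N$, and $\mathcal E\le h^2+N^{-1}$ if $\gamma=0$. Since $h^{-\varepsilon}\le N^\varepsilon$, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

**(a)** We have $u-X=(1-P_N)Y+e$. Apply (C) and (5.8). In particular, the moments of $\sup_t\|X_t\|_\infty$ are bounded uniformly in $N$ and $M$.

**(b)** Write
$$u_T-X_T=(u_T-U_T)+(1-P_N)Y_T+\mu X_T\partial Z_T ,$$
and estimate each term in $L^p(\Omega;H)$. The first is $O(N^{-3/4}+M^{-3/4})$ by Theorem 1. The second is $O(N^{-1/2})$, because $O_T$ is Gaussian, $S(T)u_0$ is smooth, and
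$$
\sum_{k>N}\vartheta_k(T)\sim\frac1{2\pi^2N}. \tag{6.1}
$$
The third is $O(h^{3/2})$ by part (a) and the last assertion of Lemma 9.

**(c)** Lemma 4 gives $v_T\in L^2(\Omega;H^1_0)$, so
$$
\|(1-P_N)v_T\|_{L^2(\Omega;H)}\lesssim N^{-1}. \tag{6.2}
$$
With (6.1) and the independence of $u_0$ and $O$, this gives $\|(1-P_N)u_T\|_{L^2(\Omega;H)}\ge cN^{-1/2}$ for large $N$. Monotonicity in $N$ extends the bound to all $N$. This is the spatial assertion. It also shows that $\mathbb E\|u_T\|_H^2>0$.

For the temporal assertion, use the scheme with $N=M$. The variables $X_T$, $Y_T$ and $Z_T-\bar Z_T$ are $\mathcal G_M$-measurable. The modes of $W$ are independent, and Gaussian conditional variances are deterministic. Therefore
$$
\mathbb E\|U_T-\mathbb E[U_T|\mathcal G_M]\|_H^2=\mu^2\int_0^1\mathbb E[X_T(x)^2]\sum_k2\lambda_k\cos^2(k\pi x)\operatorname{Var}(\bar Z_T^k|\mathcal G_M)\,dx. \tag{6.3}
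$$
The conditional variance is the squared distance in $L^2(0,T)$ from the kernel in (1.4) to the span of the kernels of $O^k_{t_i}$ and $W^k_{t_i}$. Restricting to the last time step and rescaling gives
$$
\operatorname{Var}(\bar Z^k_T|\mathcal G_M)\ge\tau^3\omega(\lambda_k\tau),\qquad\omega(z)=\min_{a,b\in\mathbb R}\int_0^1(re^{-zr}-ae^{-zr}-b)^2dr .
$$
By linear independence, $\omega$ is positive and continuous on $(0,\infty)$.

Let $K=\lceil M^{1/2}\rceil$. For $K\le k\le4K$, the numbers $\lambda_k\tau$ lie in a fixed compact subset of $(0,\infty)$. Since $\cos^2z+\cos^22z\ge\frac7{16}$ for all $z$,
$$
\sum_{k=K}^{4K}\cos^2k\pi x\ge\frac12\sum_{k=K}^{2K}\big(\cos^2k\pi x+\cos^22k\pi x\big)\ge\frac{7K}{32}.
$$
So the sum in (6.3) is at least $cK^3\tau^3\ge c'M^{-3/2}$, uniformly in $x$.

By part (b), $\mathbb E\|X_T\|_H^2\to\mathbb E\|u_T\|_H^2>0$ as $M\to\infty$. For large $M$ and every $\mathcal G_M$-measurable $\Phi$, Theorem 1 now gives
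$$
\|u_T-\Phi\|_{L^2(\Omega;H)}\ge c|\mu|M^{-3/4}-CM^{-7/8}.
$$
This proves the claim for all $M\ge M_0$, for some integer $M_0$. For smaller $M$, use $\mathcal G_M\subset\mathcal G_{M_0M}$. ∎

## 7. Proof of Theorem 3

**Lower bound.** Fix $g_1,\dots,g_n$, and let $\Pi$ be the orthogonal projection onto their span. Write $O_T^k=\vartheta_k(T)^{1/2}W(\chi_k)$, where the $\chi_k$ are orthonormal. The numbers $a_k=\|\Pi\chi_k\|^2$ lie in $[0,1]$ and have sum at most $n$.

Let $l=\lceil n^{3/4}\rceil$. Given $u_0$ and the $W(g_i)$, the least mean square error for approximating $(1-P_l)Y_T$ is
$$
\sum_{k>l}\vartheta_k(T)(1-a_k)\ge\sum_{k>l+n}\vartheta_k(T),
$$
because $\vartheta_k(T)$ decreases in $k$. Apply $1-P_l$ to $u_T-\Phi$ and use (6.1) and (6.2). This gives
$$
E_n\ge\Big(\sum_{k>l+n}\vartheta_k(T)\Big)^{1/2}-\frac Cl=\frac{1+o(1)}{\pi\sqrt{2n}} .
$$

**Upper bound.** For large $n$, choose
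$$
\gamma=\gamma_N,\qquad N=\lceil n^{3/10}\rceil,\qquad M=N^2,\qquad J=\lceil n^{1/2}\rceil,\qquad L=n-NM-J\sim n,
$$
and set
$$
\Phi=X_T+(P_L-P_N)Y_T+\mu X_T\,\partial P_JZ_T .
$$
This is a function of $u_0$ and at most $n$ Wiener integrals: $O^k_{t_i}$ for $k\le N$ and $1\le i\le M$, $\bar Z^k_T$ for $k\le J$, and $O^k_T$ for $N<k\le L$. We have
$$
u_T-\Phi=(u_T-U_T)+\mu X_T\,\partial(1-P_J)Z_T+(1-P_L)Y_T .
$$
In $L^2(\Omega;H)$, the first term is $O(n^{-3/5+\varepsilon})$ by Theorem 1.

For $k>J\ge N$, we have $Z_T^k=Te^{-\lambda_kT}u_0^k+\bar Z_T^k$ and $\mathbb E(\bar Z^k_T)^2\lesssim\lambda_k^{-3}$. By Gaussianity and the moment bounds for $\|X_T\|_\infty$, the second term is $O(J^{-3/2})=O(n^{-3/4})$.

By (6.1), the third term has norm $(1+o(1))/(\pi\sqrt{2n})$. This matches the lower bound. ∎

**Remark (periodic boundary conditions).** Theorems 1 and 2 also hold for (1.1) on $\mathbb R/2\mathbb Z$ with periodic Hölder data and the same $\gamma_N$. Use the basis $2^{-1/2},\cos k\pi x,\sin k\pi x$, omit the odd extensions, and replace $\sigma$ by $1$. The constant mode of $O$ is a Brownian motion, which satisfies the bounds used for $k\le N$ in Section 4. The constant mode of $\psi$ contributes nothing in Step 4. The cosine sum in the proof of (4.3) disappears, and the factor $2\cos^2k\pi x$ in (6.3) becomes $1$. The rest of the proofs is unchanged.

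## References

[AGK] L. Anzeletti, M. Gerencsér, H. Kremp, *Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise*, arXiv:2608.28727.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[CS] J. Cui, L. Sun, *Strong approximation of stochastic Burgers equations with space-time white noise*, arXiv:2611.16930.

[DGK1] A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order approximation of nonlinear SPDEs with additive space-time white noise*, arXiv:2406.03058.

[DGK2] A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order convergence rate in probability for approximations of the stochastic Burgers and Cahn–Hilliard equation*, arXiv:2611.15228.

[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015), e6.

[JK] A. Jentzen, P. E. Kloeden, *Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise*, Proc. R. Soc. A 465 (2009), 649–667.

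[LS] Z. Lei, H. Su, *Strong convergence rates for numerical approximations of the stochastic Burgers equation with additive rough noise*, arXiv:2611.09135.

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[WCC] Y. Wang, W. Cao, Y. Cao, *Strong convergence of an explicit full-discrete scheme for stochastic Burgers–Huxley equation*, arXiv:2408.00947.
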